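\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\psw}{\pi sw}
\newcommand{\res}{{\restriction}}
\newcommand{\up}{^{\uparrow}}

\begin{document}
\title{Orders of $\pi$-bases without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that every regular space $X$ has a $\pi$-base of order
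at most $\pi\chi(X)\cdot\beth_\omega(F(X))$, where $F(X)$ is the free
sequence number. Under SCH the second factor can be lowered to
$2^{F(X)}$. Under GCH it can be lowered to $F(X)$ if $0^\#$ does not
exist, but, relative to large cardinals, not under GCH alone. We also
construct in ZFC a compact space of countable $\pi$-character with no
point-countable $\pi$-base, answering a question of Juh\'asz and
Szentmikl\'ossy.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\psw(X)$ be the least infinite $\rho$ such that $X$ has a
point-$\rho$ $\pi$-base, that is, one in which each point belongs to at
most $\rho$ members. Shapirovskii \cite{Sap} proved that
$\psw(X)\le t(X)$ for compact $X$. Gorelic \cite[Theorem 2.6]{G}
extended this: a regular space has a point-$\kappa$ $\pi$-base if it is
initially $\kappa$-compact, $\pi\chi(X)\le\kappa$ and $F(X)\le\kappa$.
He could dispense with the covering property only under assumptions on
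cardinal arithmetic, and only for spaces of density at most
$\kappa^{+\omega}$ \cite[Theorem 2.13]{G}. We obtain bounds that need
neither a covering property nor a restriction on the density.

Section 1 contains the set theory. We keep Gorelic's plan of listing
small sets of ordinals along nested intervals, and combine it with the
Erd\H{o}s--Rado theorem in order to pass singular cardinals. The use of
Shelah's revised GCH to reach a threshold of $\beth_\omega$ has a
precedent in Kojman's work \cite{K} on almost disjoint families. The use
of squares is along the lines of \cite{FS}.

In Section 2 we prove the main result, Theorem \ref{main}. It gives, for
every regular space $X$,
\begin{align*}
\psw(X)&\le\pi\chi(X)\cdot\beth_\omega(F(X))&&\text{in ZFC,}\\
\psw(X)&\le\pi\chi(X)\cdot 2^{F(X)}&&\text{under SCH,}\\
\psw(X)&\le\pi\chi(X)\cdot F(X)&&\text{under GCH, if $0^\#$ does not exist.}
\end{align*}
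It also gives Gorelic's bound in ZFC under a weaker covering property
than his. The other general bound known to us is that of Juh\'asz and
Szentmikl\'ossy \cite{JS}: for Tychonoff $X$, $\psw(X)$ is at most the
supremum of the $\pi$-characters of the Tychonoff continuous images of
$X$. That supremum can be arbitrarily large when $\pi\chi(X)=F(X)=\omega$.
For instance, the sum over $n<\omega$ of the compact spaces
$[\lambda]^{\le n}\subseteq2^\lambda$ maps onto a dense subspace of
$2^\lambda$.

Section 3 shows that two natural strengthenings fail. First, the factor
involving $F(X)$ cannot be dropped even for compact spaces: in ZFC,
$\psw$ is unbounded on compact ordered spaces of countable
$\pi$-character. This answers the first question in the closing problem
of \cite{JS}. A consistent negative answer already follows from
\cite{BP}, where MA yields a non-separable compact ccc space of countable
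$\pi$-character, since under MA${}+\neg$CH such a space has caliber
$\omega_1$. We also obtain countably compact first-countable spaces with
$\psw$ arbitrarily large. Without countable compactness, such spaces were
found in \cite{JSS}. Second, relative to large cardinals, the third
inequality can fail under GCH for a Lindel\"of space of size
$\aleph_{\omega+1}$. Thus the second inequality is attained, and the
density bound $\aleph_\omega$ in \cite[Corollary 2.14]{G} is exact. We
have not been able to decide whether the second inequality is a theorem
of ZFC.

Cardinal functions take infinite values. A sequence
$\langle z_j:j<\mu\rangle$ is free if each of its initial segments and
the complementary final segment have disjoint closures, and $F(X)$ is the
supremum of the cardinalities of free sequences in $X$. We write
$\beth_\omega(\kappa)=\sup\{\kappa,2^\kappa,2^{2^\kappa},\dots\}$, and SCH
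is the Singular Cardinals Hypothesis. Our general reference for set theory
is \cite{J}.

\section{Canonical systems}

In this section $\kappa\le\rho$ are fixed infinite cardinals.

\begin{definition}
A {\bf system} on a cardinal $\lambda$ is a sequence
$\Phi=\langle\Phi_\alpha:\alpha<\lambda\rangle$, where $\Phi_\alpha$ is a
family of at most $\rho$ subsets of $\alpha$. A set $H\subseteq\lambda$ of
order type $\kappa^+$ is {\bf captured} by $\Phi$ if
$$H\cap\alpha\in\bigcup\{\Phi_\beta:\beta<\sup H\}
\quad\text{for every }\alpha\in H.$$
It is {\bf finitely captured} if all its finite subsets belong to this
union. The system is {\bf canonical} ({\bf finitely canonical}) if every
subset of $\lambda$ of size $\rho^+$ contains a captured (finitely
captured) set.
\end{definition}

We shall construct canonical systems under each of the following
hypotheses.
\begin{itemize}
\item[(A)] $\rho\ge\beth_\omega(\kappa)$.
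\item[(B)] $\rho\ge2^\kappa$, and SCH holds.
\item[(C)] $\rho=\kappa$, $2^\kappa=\kappa^+$, SCH holds, and
$\square_\nu$ holds for every singular cardinal $\nu$.
\end{itemize}
For singular $\nu$, the principle $\square_\nu$ provides clubs
$C_\eta\subseteq\eta$, for limit $\eta<\nu^+$, such that $|C_\eta|<\nu$
and $C_\zeta=C_\eta\cap\zeta$ whenever $\zeta<\eta$ is a limit point of
$C_\eta$. By Jensen's covering theorem, SCH and these squares hold if
$0^\#$ does not exist. We quote three further results.

\begin{fact}\label{facts}
\leavevmode
\begin{itemize}
\item[(a)] {\rm (Shelah \cite[0.1 and 1.2]{Sh})} Let $\mu$ be a singular
strong limit cardinal and let $\nu\ge\mu$. There are a cardinal
$\sigma<\mu$ and $\R\subseteq[\nu]^{<\mu}$ with $|\R|\le\nu$ such that
each member of $[\nu]^{<\mu}$ is covered by at most $\sigma$ members of
$\R$.
\item[(b)] {\rm (Erd\H{o}s--Rado)}
$(2^\sigma)^+\to(\sigma^+)^2_\sigma$ for every infinite $\sigma$.
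\item[(c)] {\rm (\cite[Theorem 5.22]{J})} Under SCH, $\nu^\kappa=\nu$
whenever $\nu\ge2^\kappa$ and $\cf(\nu)>\kappa$.
\end{itemize}
\end{fact}

A {\bf block} is an ordinal interval $[\nu\cdot\xi,\nu\cdot\xi+\nu)$,
where $\nu\ge\rho$ is a cardinal and $1\le\xi<\nu^+$. These are the
intervals used in \cite[Section 1]{G}. For a cardinal $\lambda>\rho$, the
interval $[\rho,\lambda)$ is partitioned into blocks, and their order
types are cardinals below $\lambda$. For $\alpha\ge\rho$, let $b(\alpha)$
be the least element of the block containing $\alpha$. Call
$A\subseteq[\rho,\lambda)$ {\bf spread} if it meets each block at most
once. In that case $A\cap\alpha\subseteq b(\alpha)$ for all $\alpha\in A$.

\begin{lemma}\label{spread}
Assume {\rm (A)}, {\rm (B)} or {\rm (C)}, and let $\lambda>\rho$ be a
cardinal. One can assign to each $\beta\in[\rho,\lambda)$ a family
$\PP_\beta$ of at most $|\beta|$ subsets of $\beta$ so that the following
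holds. Every spread $A\subseteq\lambda$ of order type $\rho^+$ has a
subset $H$ of order type $\kappa^+$, each proper initial segment of which
belongs to $\PP_{b(\gamma)}$ for some $\gamma\in[\rho,\sup H)$.
\end{lemma}

\begin{proof}
1) Assume (A), and put $\mu=\beth_\omega(\kappa)$. Apply
Fact \ref{facts}(a) to $|\beta|$ and transfer the result by a bijection,
obtaining $\sigma_\beta<\mu$ and $\R_\beta\subseteq[\beta]^{<\mu}$. Let
$\PP_\beta$ consist of all subsets of members of $\R_\beta$. As $\mu$ is
a strong limit, $|\PP_\beta|\le|\beta|$.

Let $A$ be given. Since $\mu<\rho^+$, there is a cardinal
$\sigma\in[\kappa,\mu)$ such that $\sigma_{b(\alpha)}\le\sigma$ for
$\rho^+$ many $\alpha\in A$. Let $A'$ consist of $(2^\sigma)^+$ of these,
so that $|A'|<\mu$. For $\alpha\in A'$, cover $A'\cap\alpha$ by sets
$R(\alpha,i)\in\R_{b(\alpha)}$, $i<\sigma$. Colour a pair
$\alpha'<\alpha$ from $A'$ by the least $i$ with $\alpha'\in R(\alpha,i)$.
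By Fact \ref{facts}(b) there is a set $H$ of type $\kappa^+$, homogeneous
in some colour $i$. For $\alpha\in H$ we have
$H\cap\alpha\subseteq R(\alpha,i)$, and so
$H\cap\alpha\in\PP_{b(\alpha)}$.

2) Assume SCH, and let $\nu\ge2^\kappa$ be a cardinal with
$\cf(\nu)\le\kappa$. By K\"onig's theorem, $\nu$ is a limit cardinal
greater than $2^\kappa$. Applying Fact \ref{facts}(c) to the successor
cardinals between $2^\kappa$ and $\nu$, we get $\tau^\kappa<\nu$ for all
$\tau<\nu$.

3) Assume (B). Write $\beta=\bigcup_{i<\kappa}R(\beta,i)$ with
$|R(\beta,i)|^\kappa\le|\beta|$. If $\cf(|\beta|)>\kappa$, we may take
$R(\beta,i)=\beta$. Otherwise we take sets of size less than $|\beta|$
and use 2). Put $\PP_\beta=\bigcup_{i<\kappa}[R(\beta,i)]^{\le\kappa}$.
Colour a pair $\alpha'<\alpha$ from $A$ by the least $i$ with
$\alpha'\in R(b(\alpha),i)$. Since $|A|\ge(2^\kappa)^+$, there is a
homogeneous $H$ of type $\kappa^+$, and again
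$H\cap\alpha\in\PP_{b(\alpha)}$ for $\alpha\in H$.

4) Assume (C). We define $\PP_\beta$ according to the value of
$\nu=|\beta|$. List the bounded subsets of $\kappa^+$ as
$\{a_\xi:\xi<\kappa^+\}$. If $\nu=\kappa$, put
$\PP_\beta=\{a_\xi:\xi<\beta,\ a_\xi\subseteq\beta\}$. If
$\cf(\nu)>\kappa$, put $\PP_\beta=[\beta]^{\le\kappa}$.

For each $\nu$ with $\cf(\nu)\le\kappa<\nu$, fix a
$\square_\nu$-sequence and cardinals $\nu_i<\nu$, $i<\kappa$, with
supremum $\nu$. Write each $\zeta<\nu^+$ as
$\bigcup_{i<\kappa}Z(\zeta,i)$ with $|Z(\zeta,i)|\le\nu_i$. For limit
$\eta<\nu^+$ let
$$R(\eta,i)=\bigcup\{Z(\zeta,i):\zeta\in C_\eta\}.$$
Then $|R(\eta,i)|<\nu$ and $\eta=\bigcup_{i<\kappa}R(\eta,i)$. For
$|\beta|=\nu$, let $\PP_\beta$ be the union of the families
$[R(\eta,i)]^{\le\kappa}$ over limit $\eta\le\beta$ and $i<\kappa$. By
2), $|\PP_\beta|\le\nu$.

5) Still under (C), let $A$ be given and put $\delta=\sup A$. Then
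$\cf(\delta)=\kappa^+$, and the ordinals $b(\alpha)$, $\alpha\in A$, are
cofinal in $\delta$. If $\delta=\kappa^+$, then $H=A$ works. If $\delta$
is a larger cardinal, it is a limit of successor cardinals $\nu$. These
satisfy $b(\nu)=\nu$ and $\PP_\nu=[\nu]^{\le\kappa}$, so $H=A$ works
again. It also works if $|\delta|<\delta$ and $\cf(|\delta|)>\kappa$.

In the remaining case $\nu=|\delta|<\delta$ and
$\cf(\nu)\le\kappa<\nu$. Choose $i$ such that $H=A\cap R(\delta,i)$ has
size $\kappa^+$, so that $\sup H=\delta$. By coherence, $R(\delta,i)$ is
the increasing union of the sets $R(\eta,i)$, where $\eta<\delta$ runs
through the limit points of $C_\delta$. As $\cf(\delta)=\kappa^+$, each
proper initial segment of $H$ is contained in one of these sets. It
therefore belongs to $\PP_\beta$ for all large enough $\beta<\delta$.
\end{proof}

The first half of the next theorem is essentially
\cite[Theorem 1.5]{G}.

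\begin{theorem}\label{systems}
Every cardinal $\lambda$ carries a finitely canonical system. Under
{\rm (A)}, {\rm (B)} or {\rm (C)}, every cardinal $\lambda$ carries a
canonical system.
\end{theorem}

\begin{proof}
We prove the second statement by induction on $\lambda$. It is vacuous
for $\lambda\le\rho$, so let $\lambda>\rho$ and take the families
$\PP_\beta$ of Lemma \ref{spread}.

1) Put $\Phi_\alpha=\emptyset$ for $\alpha<\rho$. For a block
$[\beta,\beta+\nu)\subseteq\lambda$, take a canonical system $\Psi$ on
$\nu=|\beta|$, list $\PP_\beta\cup\{\emptyset\}$ as $\{p_\xi:\xi<\nu\}$,
and set
$$\Phi_{\beta+\xi}=\{p_\xi\}\cup
\bigl\{\{\beta+\eta:\eta\in a\}:a\in\Psi_\xi\bigr\}\qquad(\xi<\nu).$$
This defines a system on $\lambda$.

2) Let $A\subseteq\lambda$ have size $\rho^+$. If some block contains
$\rho^+$ elements of $A$, then $A$ contains the translate of a set
captured by the corresponding $\Psi$. This translate is captured by
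$\Phi$.

3) Otherwise $A$ meets $\rho^+$ blocks, so it has a spread subset of type
$\rho^+$. Take $H$ from Lemma \ref{spread}. Since $H$ is spread and has
no last element, every block that begins below $\sup H$ is contained in
$\sup H$. Hence $H$ is captured.

4) For the first statement, run the same induction with
$\PP_\beta=[\beta]^{<\omega}$. In 3), any spread subset of $A$ of type
$\kappa^+$ is then finitely captured.
\end{proof}

\section{$\pi$-bases of small order in regular spaces}

A space is {\bf initially $\kappa$-compact} if every family of at most
$\kappa$ closed sets with the finite intersection property has a common
point. We weaken this in the way that Lindel\"of $\Sigma$-spaces weaken
compact ones.

\begin{definition}\label{sigma}
A space $X$ is {\bf initially $\kappa$-$\Sigma$} if it has a cover $\C$ by
initially $\kappa$-compact subspaces and a family $\N$ of at most $\kappa$
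subsets with the following property: whenever $C\in\C$ and $W\supseteq C$
is open, there is $N\in\N$ with $C\subseteq N\subseteq W$.
\end{definition}

\begin{theorem}\label{main}
Let $\kappa\le\rho$ be infinite cardinals, and let $X$ be a regular space
with $F(X)\le\kappa$ and $\pi\chi(X)\le\rho$. Then $X$ has a point-$\rho$
$\pi$-base, provided that one of {\rm (A)}, {\rm (B)}, {\rm (C)} holds,
or that
\begin{itemize}
\item[(D)] $X$ is initially $\kappa$-$\Sigma$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\{d_\alpha:\alpha<\lambda\}$ be dense in $X$, where $\lambda=d(X)$.
In cases (A)--(C), let $\Phi$ be a canonical system on $\lambda$ and put
$\N=\{X\}$. In case (D), let $\Phi$ be finitely canonical and take $\C$
and $\N$ from Definition \ref{sigma}. The recursion below follows the
pattern of Shapirovskii and Gorelic.

1) For $\alpha<\lambda$ we choose a set $Q_\alpha\in[X]^{\le\rho}$ and
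open sets $U_{\alpha,i}$, $i<\rho$. At stage $\alpha$, put
$$K_\alpha=\overline{\textstyle\bigcup_{\beta<\alpha}Q_\beta}.$$
Let $Q_\alpha$ consist of $d_\alpha$ and of one point from each non-empty
set of the form
$$N\cap\bigcap_{\beta\in a}U_{\beta,i}\qquad
(N\in\N,\ a\in\Phi_\alpha,\ i<\rho).$$
By regularity, each point of $Q_\alpha\setminus K_\alpha$ has a local
$\pi$-base of size at most $\rho$ whose members have closures disjoint
from $K_\alpha$. Choose one for each such point, and list all their
members as $U_{\alpha,i}$, $i<\rho$, padding the list with $\emptyset$ if
necessary. Thus
\begin{equation}\label{sep}
\overline{U_{\alpha,i}}\cap K_\alpha=\emptyset .
\end{equation}

2) The non-empty sets $U_{\alpha,i}$ form a $\pi$-base. Indeed, let $W$ be
open and non-empty, and let $\alpha$ be least with
$W\cap Q_\alpha\ne\emptyset$. Then $W\cap K_\alpha=\emptyset$. So $W$ is a
neighbourhood of a point of $Q_\alpha\setminus K_\alpha$, and it contains
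a non-empty $U_{\alpha,i}$.

3) Suppose that a point $x$ lies in more than $\rho$ members of this
$\pi$-base. Then for some $i<\rho$ the set
$\{\alpha:x\in U_{\alpha,i}\}$ has size at least $\rho^+$. Fix this $i$
and write $U_\alpha=U_{\alpha,i}$. Choose a subset $H$ of this set which
is captured, or in case (D) finitely captured. Put $\delta=\sup H$, so
that $\cf(\delta)=\kappa^+$. We claim that for every $\alpha\in H$ there
are $\gamma(\alpha)<\delta$ and a point
\begin{equation}\label{wit}
y_\alpha\in K_{\gamma(\alpha)}\cap
\bigcap\{\overline{U_\beta}:\beta\in H,\ \beta\le\alpha\}.
\end{equation}

4) In cases (A)--(C), the set $a=H\cap(\alpha+1)$ is a proper initial
segment of $H$, so $a\in\Phi_\gamma$ for some $\gamma<\delta$. The set
$\bigcap_{\beta\in a}U_\beta$ contains $x$, and hence it meets
$Q_\gamma$. Take $\gamma(\alpha)=\gamma+1$.

5) In case (D), fix $C\in\C$ with $x\in C$. As $\cf(\delta)=\kappa^+$,
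there is $\gamma<\delta$ such that all finite subsets $a$ of
$H\cap(\alpha+1)$ belong to $\bigcup_{\eta<\gamma}\Phi_\eta$. For such
$a$, let $L_a=K_\gamma\cap\bigcap_{\beta\in a}\overline{U_\beta}$. If
$N\in\N$ contains $C$, then $x\in N\cap\bigcap_{\beta\in a}U_\beta$, so
$N$ meets $L_a$ by 1). Consequently the open set $X\setminus L_a$ does
not contain $C$. The sets $C\cap L_a$ therefore have the finite
intersection property. There are at most $\kappa$ of them, so they have a
common point. This proves (\ref{wit}) with $\gamma(\alpha)=\gamma$.

6) Choose an increasing sequence $\langle\alpha_j:j<\kappa^+\rangle$ in
$H$ such that $\gamma(\alpha_k)\le\alpha_j$ whenever $k<j$, and put
$z_j=y_{\alpha_j}$. By (\ref{wit}),
$$\{z_k:k<j\}\subseteq K_{\alpha_j}\quad\text{and}\quad
\{z_k:k\ge j\}\subseteq\overline{U_{\alpha_j}}.$$
By (\ref{sep}), $\langle z_j:j<\kappa^+\rangle$ is a free sequence. This
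contradicts $F(X)\le\kappa$.
\end{proof}

\begin{corollary}
Every regular space $X$ satisfies
$$\psw(X)\le\pi\chi(X)\cdot\beth_\omega(F(X)).$$
\end{corollary}

\begin{corollary}\label{sch}
Under SCH, $\psw(X)\le\pi\chi(X)\cdot2^{F(X)}$ for every regular
space $X$.
\end{corollary}

\begin{corollary}\label{sharp}
Suppose that $0^\#$ does not exist. If $X$ is regular and
$2^{F(X)}=F(X)^+$, then $\psw(X)\le\pi\chi(X)\cdot F(X)$. In particular,
if CH also holds, every regular space of countable $\pi$-character
without uncountable free sequences has a point-countable $\pi$-base.
\end{corollary}

\begin{proof}
Let $\kappa=F(X)$ and $\rho=\pi\chi(X)\cdot\kappa$. Use (C) if
$\rho=\kappa$, and (B) otherwise.
\end{proof}

The proof uses Fact \ref{facts}(c) and $\square_\nu$ only for
$\nu<d(X)$, so it also covers \cite[Theorem 2.13]{G}. Case (D) with
$\C=\N=\{X\}$ gives the bound of \cite[Theorem 2.6]{G}. Case (D) applies
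as well to unions of $\kappa$ initially $\kappa$-compact subspaces, and to
Lindel\"of $\Sigma$-spaces. For the latter we believe the conclusion to be
known (cf.\ \cite{T}), and we claim no novelty.

\section{Counterexamples to stronger bounds}

We begin by showing that compactness is no substitute for a bound on free
sequences. Ordered compacta built from stationary sets go back to
Todor\v{c}evi\'c \cite{To}. The counting argument in 4) below is familiar
from the study of full reflection (cf.\ \cite{JeS}).

\begin{example}\label{compact}
For every infinite cardinal $\kappa$ there is, in ZFC, a compact linearly
ordered space of countable $\pi$-character with no point-$\kappa$
$\pi$-base.
\end{example}

\begin{proof}
Let $\theta=\kappa^+$ and $\lambda=\theta^{++}$. We consider sequences of
length at most $\lambda$ with values in $\lambda+1$.

1) Let $E\subseteq\{\beta<\lambda:\cf(\beta)=\omega\}$ be stationary. Call
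a sequence {\em terminal} if its length $\beta$ belongs to $E$ and it
takes no value in $[\beta,\lambda)$. Every sequence $f$ of length
$\lambda$ has a terminal initial segment, because $f\res\beta$ takes no
value in $[\beta,\lambda)$ for club many $\beta$. Let $X_E$ be the set of
terminal sequences with no terminal proper initial segment. Let $T_E$ be
the set of sequences with no terminal initial segment, proper or not. All
these sequences have length less than $\lambda$.

No member of $X_E$ extends another, so the lexicographic order on $X_E$ is
linear. Give $X_E$ the order topology. The lexicographic power
$(\lambda+1)^\lambda$ is compact. The map sending each of its elements to
its shortest terminal initial segment is monotone and onto $X_E$, and its
fibres are closed intervals. So this map is continuous, and $X_E$ is
compact.

2) For $s\in T_E$, the set $[s]=\{x\in X_E:s\subseteq x\}$ is a non-empty
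closed interval, being the image of the interval of all extensions of $s$.
All extensions of $s$ by one term lie in $T_E$. Hence $[s]$ is infinite,
and so it has non-empty interior. Given $x\in X_E$, take an increasing
sequence $\langle\alpha_n:n<\omega\rangle$ cofinal in $\dom(x)$. The
compact sets $[x\res\alpha_n]$ decrease to $\{x\}$, so every neighbourhood
of $x$ contains one of them. Thus $\pi\chi(X_E)=\omega$.

3) Fix pairwise disjoint stationary sets $E_\zeta$, $\zeta<\theta^+$, as
in 1), and write $X_\zeta$ and $T_\zeta$ for the corresponding objects. We
show that some $X_\zeta$ is as required. Suppose instead that each
$X_\zeta$ has a point-$\kappa$ $\pi$-base $\B_\zeta$.

For $s\in T_\zeta$ and $\gamma<\lambda$ we can choose an extension
$t=\psi(\zeta,s,\gamma)\in T_\zeta$ of $s$ such that $\dom(t)>\gamma$ and
$$[t]\subseteq B\subsetneq[s]\quad\text{for some }B\in\B_\zeta.$$
To see this, take $\gamma'<\lambda$ above both $\gamma$ and $\dom(s)$, and
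extend $s$ by the constant value $\gamma'$ to a sequence $s'$ of length
$\gamma'$. This value prevents the new initial segments from being
terminal, so $s'\in T_\zeta$, and clearly $[s']\subsetneq[s]$. Pick
$B\in\B_\zeta$ inside $[s']$ and a point $x\in B$. By 2), a long enough
proper initial segment of $x$ serves as $t$.

4) Take a continuous increasing chain $\langle M_i:i\le\theta\rangle$ of
elementary submodels of a large $H(\chi)$, each of size $\theta^+$, such
that $\theta^+\cup\{\lambda,\psi\}\subseteq M_0$ and
$\langle M_j:j\le i\rangle\in M_{i+1}$ for $i<\theta$. The sets
$\delta_i=M_i\cap\lambda$ form a continuous, strictly increasing sequence
of ordinals below $\lambda$. There are only $\theta$ of them, so some
$E_\zeta$ contains none. Note that $\zeta\in M_0$.

5) Put $s_0=\emptyset$ and $s_{i+1}=\psi(\zeta,s_i,\delta_i)$, and take
unions at limits $i\le\theta$. We check by induction that
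$s_i\in T_\zeta$. The sequence $s_{i+1}$ is definable from $\psi$, $\zeta$
and $\langle\delta_j:j\le i\rangle$, so it belongs to $M_{i+1}$. Therefore
$\delta_i<\dom(s_{i+1})<\delta_{i+1}$. At a limit $i$ it follows that
$\dom(s_i)=\delta_i\notin E_\zeta$. So $s_i$ is not terminal, and
$s_i\in T_\zeta$.

6) For $i<\theta$ choose $B_i\in\B_\zeta$ with
$[s_{i+1}]\subseteq B_i\subsetneq[s_i]$. These are $\kappa^+$ distinct
members of $\B_\zeta$, and all of them contain the non-empty set
$[s_\theta]$. This is a contradiction.
\end{proof}

It follows that the assumption on free sequences cannot be removed from
\cite[Corollary 2.7]{G}, even for first-countable spaces.

\begin{example}
For every infinite cardinal $\kappa$ there is, in ZFC, a first-countable
countably compact subspace of a linearly ordered space which has no
point-$\kappa$ $\pi$-base.
\end{example}

\begin{proof}
Let $X$ be the space of Example \ref{compact}, and let $L=X\times2$ be
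ordered lexicographically. Then $L$ is compact. Let $Y$ be the set of
limits of strictly monotone $\omega$-sequences in $L$. Every point of $L$
has an immediate neighbour on one side, so $Y$ is first-countable. Every
accumulation point of a countable subset of $L$ lies in $Y$, so $Y$ is
countably compact.

By 2) above, each point of $X$ is the limit of a strictly monotone
$\omega$-sequence. Hence the continuous projection $q:Y\to X$ is onto. A
non-empty open $B\subseteq Y$ contains the trace of an infinite interval of
$L$, so it contains $q^{-1}(W_B)$ for some non-empty open
$W_B\subseteq X$. If $\B$ were a point-$\kappa$ $\pi$-base of $Y$, then
$\{W_B:B\in\B\}$ would be one of $X$.
\end{proof}

We turn to the set-theoretic assumptions of Section 2. The next space is a
relative of the spaces in \cite{JSS}. We add points to it, some of them
Cohen generic, to make it Lindel\"of.

Let $\nu$ be an infinite cardinal of a model $V$, let $G$ be
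$Fn(\omega_1,2)$-generic over $V$, and work in $V[G]$. For
$g\subseteq\omega\times\nu$, write $g(i)=\{\alpha:(i,\alpha)\in g\}$ and
$g\res m=\langle g(i):i<m\rangle$. Let $Y$ be the set of those $g$ for
which every $g(i)$ is finite, and put
$$\I=Y\cap V,\qquad X(\nu)=Y\times(\omega+1).$$
For $x\in\I$, and for a finite sequence $s$ of finite subsets of $\nu$, let
$$x\up=\{(g,n):x\subseteq g\},\qquad
[s]=\{(g,n):n\ge|s|,\ g\res|s|=s\}.$$
These sets and their complements generate the topology of $X(\nu)$. Write
$U(x,m)=x\up\cap[x\res m]$.

\begin{lemma}\label{lind}
In $V[G]$, $X(\nu)$ is a zero-dimensional Hausdorff Lindel\"of space of
countable tightness and countable $\pi$-character, and
$F(X(\nu))=\omega$. The sets $U(x,m)$, for $x\in\I$ and $m<\omega$, form a
$\pi$-base. The space $X(\omega)$ is first-countable.
\end{lemma}

\begin{proof}
1) Call the sets $[s]$ and the sets $\{e\}\up$, $e\in\omega\times\nu$,
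{\em elementary}. They are clopen and separate points. Their family $\E$
is the increasing union of the point-finite families
$$\E_k=\{[s]:|s|\le k\}\cup\{\{(i,\alpha)\}\up:i\le k,\ \alpha<\nu\}.$$
A point outside $x\up$ is outside $\{e\}\up$ for some $e\in x$. So a local
base at $p=(g,n)$ is formed by the sets
\begin{equation}\label{nbhd}
\bigl(x\up\cap[g\res m]\bigr)\setminus\textstyle\bigcup\F,
\end{equation}
where $x\in\I$, $x\subseteq g$, $m\le n$ is finite, and $\F$ is a finite
family of elementary sets not containing $p$.

2) Each countable subset of $V$ lies in an intermediate model $V[G_\xi]$,
where $\xi<\omega_1$ and $G_\xi=G\cap Fn(\xi,2)$. Thus every $g\in Y$ has
an $Fn(\xi,2)$-name $\dot g$ for some such $\xi$. The sets
$x_q=\{e:q\Vdash e\in\dot g\}$, $q\in G_\xi$, form a countable cofinal
subfamily of $\{x\in\I:x\subseteq g\}$. So countably many $x$ suffice in
(\ref{nbhd}). If $\nu=\omega$, then $\E$ is countable too, and the space
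is first-countable.

3) An elementary set that omits $(g,\omega)$ is disjoint from $[g\res m]$
for all large $m$. So the sets $U(x_q\cup(g\cap(m\times\nu)),m)$ form a
countable local base at $(g,\omega)$. For finite $n$, the points
$(g\cup\{(n,k)\},\omega)$, $k<\omega$, converge to $(g,n)$, since an
elementary set that omits $(g,n)$ contains the $k$th point for only
finitely many $k$. Hence the $\pi$-character is countable, and the sets
$U(x,m)$ form a $\pi$-base.

4) Let $p\in\overline S$. Take a countable elementary submodel $M$ of a
large $H(\chi)$ containing $p$, $S$, $\nu$ and the countable family found
in 2). Consider a neighbourhood (\ref{nbhd}) with $x$ in that family.
Replacing $\F$ by $\F\cap M$ gives a neighbourhood of $p$ which belongs to
$M$, and so contains a point of $S\cap M$. The countably many elementary
sets containing this point all belong to $M$, so the point lies in the
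original neighbourhood. Thus $p\in\overline{S\cap M}$, and the tightness is
countable.

5) Suppose that an open cover $\U$ has no countable subcover. Call a set
{\em small} if countably many members of $\U$ cover it, and {\em large}
otherwise. Take a countable elementary submodel $M$ containing $\U$ and
$\nu$. Let $\mathbb Q$ be the countable poset of large sets that belong to
$M$, ordered by inclusion. Each of the following conditions on $A$ defines
a dense subset of $\mathbb Q$:
\begin{itemize}
\item[(i)] for given $E\in\E\cap M$: $A\subseteq E$ or
$A\cap E=\emptyset$;
\item[(ii)] for given $i<\omega$: $|f(i)|$ is the same for all
$(f,l)\in A$;
\item[(iii)] for given $x\in\I$ with $x\subseteq M$: either
$A\setminus\{e\}\up$ is small for all $e\in x$, or
$A\cap\{e\}\up=\emptyset$ for some $e\in x$.
\end{itemize}
For (i) and (ii), use the fact that the small sets form a $\sigma$-ideal.
For (iii), if the first alternative fails at $e$, pass to
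$A\setminus\{e\}\up$.

Identify $\mathbb Q$ with a subset of $\omega$. A single model $V[G_\xi]$
then contains the order of $\mathbb Q$, the countably many dense sets in
(i) and (ii), the set $Z=M\cap(\omega\times\nu)$, and the two relations
``$A\setminus\{e\}\up$ is small'' and ``$A\cap\{e\}\up=\emptyset$'' on
$\mathbb Q\times Z$. Since $\I\subseteq V$, this model also contains every
dense set in (iii). In $V[G]$ there is a Cohen real over $V[G_\xi]$, and
hence a filter $\Gamma\subseteq\mathbb Q$ meeting all these dense sets.

6) Say that a set is {\em accepted} if it contains a member of $\Gamma$.
Let $g$ be the set of $e\in Z$ for which $\{e\}\up$ is accepted. By (ii),
$g\in Y$. The sequences $s\in M$ for which $[s]$ is accepted satisfy
$s=g\res|s|$, and they are closed under initial segments. Let
$n\le\omega$ be the supremum of their lengths, and put $p=(g,n)$. Then a
set $E\in\E\cap M$ is accepted if and only if $p\in E$. By (i), its
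complement is accepted otherwise.

7) Consider a neighbourhood (\ref{nbhd}) of $p$. As
$x\subseteq g\subseteq M$, some member of $\Gamma$ satisfies (iii) for
$x$. It cannot satisfy the second alternative, because $x\subseteq g$.
Since $x$ is countable, we can use 6) to find $A\in\Gamma$ such that
$A\setminus x\up$ is small, $A\subseteq[g\res m]$, and $A$ misses every
member of $\F\cap M$.

We claim that $A\setminus\bigcup(\F\setminus M)$ is large. Fix $k$ with
$\F\subseteq\E_k$. Call a finite $\mathcal G\subseteq\E_k$ {\em thick} if
$A\setminus\bigcup\mathcal G$ is small. Thick families are non-empty.
Choose in $M$ a maximal pairwise disjoint collection of thick families. It
is finite, for otherwise some point of $A$ would lie in infinitely many
members of $\E_k$. So all its members are subsets of $M$. By maximality,
$\F\setminus M$ is not thick, which proves the claim.

8) Thus every neighbourhood of $p$ is large, although $p$ lies in a member
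of $\U$. This contradiction shows that $X(\nu)$ is Lindel\"of. Finally, a
regular Lindel\"of space of countable tightness has no uncountable free
sequence (see \cite[Fact 2.5(b)]{G}).
\end{proof}

\begin{lemma}\label{order}
Let $\lambda>\nu+\omega_1$ be a regular cardinal, and let $\theta$ be an
infinite cardinal. Suppose that in $V$:
\begin{itemize}
\item[(a)] $(\I,\subseteq)$ has no cofinal subset of size less than
$\lambda$;
\item[(b)] among any $\lambda$ members of $\I$ there are $\theta$ whose
union is in $\I$.
\end{itemize}
Then $\psw(X(\nu))\ge\theta$ in $V[G]$.
\end{lemma}

\begin{proof}
Let $\B$ be a $\pi$-base, and choose $U(x_B,m_B)\subseteq B$ for each
$B\in\B$. If $y\in\I$ and $B\subseteq y\up$, then $(x_B,\omega)\in y\up$,
that is, $y\subseteq x_B$. So the sets $x_B$ are cofinal in $\I$. By (a)
and the ccc, there are at least $\lambda$ of them. As $\nu<\lambda$, there
are $\lambda$ distinct sets $x_B$ with the same $m_B=m$ and the same
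$x_B\res m$. The forcing has size $\omega_1<\lambda$, so $\lambda$ of these
form a set in $V$. By (b), $\theta$ of them have a union $z\in\I$. The
point $(z,\omega)$ belongs to all the corresponding sets $U(x_B,m)$, and
hence to $\theta$ members of $\B$.
\end{proof}

Levinski, Magidor and Shelah \cite{LMS} proved, from a hypothesis slightly
stronger than a huge cardinal, that GCH is consistent with Chang's
conjecture
$(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$.
This says that every structure on $\aleph_{\omega+1}$ in a countable
language has an elementary substructure of size $\aleph_1$ whose
intersection with $\aleph_\omega$ is countable. It has been used in a
similar way for the weak Freese--Nation property \cite{FS} and for
Noetherian $\pi$-types \cite{Sp}.

\begin{example}\label{chang}
If GCH is consistent with this Chang conjecture, then GCH is consistent
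with the existence of a zero-dimensional Lindel\"of space $X$ such that
$|X|=\aleph_{\omega+1}$, $F(X)=t(X)=\pi\chi(X)=\omega$ and
$\psw(X)=\omega_1$.
\end{example}

\begin{proof}
Let $\nu=\aleph_\omega$. We arrange the hypotheses of Lemma \ref{order}
for $\lambda=\nu^+$ and $\theta=\omega_1$.

1) Start with a model $V_0$ of GCH and the Chang conjecture. In $V_0$:
\begin{itemize}
\item[$(\star)$] for any countable sets $a_\alpha\subseteq\nu$,
$\alpha<\nu^+$, there is an uncountable $J\subseteq\nu^+$ such that
$\bigcup_{\alpha\in J}a_\alpha$ is countable.
\end{itemize}
Indeed, take functions $f_k:\nu^+\to\nu$ with
$a_\alpha\subseteq\{f_k(\alpha):k<\omega\}$, and apply the conjecture to
the resulting structure.

2) Let $V_1$ be an extension of $V_0$, by a ccc poset of size $\omega_2$,
satisfying MA and $2^\omega=\omega_2$. By the ccc, a sequence of countable
sets of ordinals in $V_1$ is covered termwise by such a sequence from
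$V_0$. So $(\star)$ holds in $V_1$.

Now (b) of Lemma \ref{order} holds in $V_1$. Given $\nu^+$ sets with finite
sections, $(\star)$ yields $\omega_1$ of them inside $\omega\times c$ for
some countable $c$. Identify $c$ with a subset of $\omega$. By MA, the
corresponding functions $i\mapsto\max(x(i)\cup\{0\})$ are eventually
dominated by a single function. Uncountably many of them are then
everywhere below the same finite modification of that function. The union
of the corresponding sets $x$ has finite sections.

3) Let $V$ be the extension of $V_1$ by the countable partial functions
from $\omega_1$ to $\omega_2$. This poset is countably closed and has size
$\omega_2$. It collapses only $\omega_2$, restores GCH, and adds no
countable subsets of $\omega\times\nu$. In particular, $\nu$ is still
$\aleph_\omega$ and $\I$ is unchanged. Every subset of $\I$ of size $\nu^+$
in $V$ contains a set of the same size from $V_1$, so (b) holds in $V$.
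So does (a), because $|\I|=\nu^\omega=\nu^+$, while each member of $\I$ has
at most $\omega_1$ subsets.

4) GCH persists in $V[G]$, and there $|X(\nu)|=\nu^+$. Lemmas \ref{lind}
and \ref{order} give all the stated properties except
$\psw(X(\nu))\le\omega_1$, which follows from Corollary \ref{sch}.
\end{proof}

Corollary \ref{sharp} shows that large cardinals are needed for this
example. Together, the two results show that, relative to large cardinals,
ZFC${}+{}$GCH does not decide whether the covering property can be omitted
from Gorelic's theorem.

Our last example shows that no bound such as $\aleph_\omega$ can take the
place of $\beth_\omega$ in ZFC. For $\theta=\omega_1$, spaces of this kind
appear in \cite{G} and \cite{JSS}.

\begin{example}
Assume GCH, and let $\theta$ be regular and uncountable. In some ccc
extension, $2^\omega=\theta^+$ and there is a first-countable
zero-dimensional Lindel\"of space $X$ with $\psw(X)\ge\theta$.
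\end{example}

\begin{proof}
Let $V$ be a ccc extension satisfying MA and $2^\omega=\theta^+$, and take
$\nu=\omega$ and $\lambda=\theta^+$. Any $\theta$ functions in
$\omega^\omega$ are eventually dominated by a single function. This gives
(a) of Lemma \ref{order}, and it gives (b) as in 2) above. So $X(\omega)$
is as required in $V[G]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} P. Borodulin-Nadzieja and G. Plebanek, \emph{Measures on
Suslinean spaces}, Fund. Math. 235 (2016); arXiv:1511.04979.

\bibitem{FS} S. Fuchino and L. Soukup, \emph{More set-theory around the
weak Freese--Nation property}, Fund. Math. 154 (1997); arXiv:math/9605208.

\bibitem{G} I. Gorelic, \emph{Orders of $\pi$-bases}, Canad. Math. Bull.
53 (2010); arXiv:0801.0170.

\bibitem{J} T. Jech, \emph{Set Theory}, third millennium edition,
Springer, 2003.

\bibitem{JeS} T. Jech and S. Shelah, \emph{Full reflection of stationary
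sets below $\aleph_\omega$}, J. Symbolic Logic 55 (1990), 822--830.

\bibitem{JSS} I. Juh\'asz, L. Soukup and Z. Szentmikl\'ossy, \emph{First
countable spaces without point-countable $\pi$-bases}, Fund. Math. 196
(2007), 139--149.

\bibitem{JS} I. Juh\'asz and Z. Szentmikl\'ossy, \emph{Projective
$\pi$-character bounds the order of a $\pi$-base}, Proc. Amer. Math. Soc.
136 (2008); arXiv:math/0703835.

\bibitem{K} M. Kojman, \emph{Splitting families of sets in ZFC}, Adv.
Math. 269 (2015); arXiv:1209.1307.

\bibitem{LMS} J.-P. Levinski, M. Magidor and S. Shelah, \emph{Chang's
conjecture for $\aleph_\omega$}, Israel J. Math. 69 (1990), 161--172.

\bibitem{Sap} B. Shapirovskii, \emph{Cardinal invariants in compact
Hausdorff spaces}, Amer. Math. Soc. Transl. 134 (1987), 93--118.

\bibitem{Sh} S. Shelah, \emph{The generalized continuum hypothesis
revisited}, Israel J. Math. 116 (2000), 285--321.

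\bibitem{Sp} S. Spadaro, \emph{On two topological cardinal invariants of
an order-theoretic flavour}, Ann. Pure Appl. Logic 163 (2012);
arXiv:1212.5725.

\bibitem{T} V. V. Tkachuk, \emph{Point-countable $\pi$-bases in first
countable and similar spaces}, Fund. Math. 186 (2005), 55--69.

\bibitem{To} S. Todor\v{c}evi\'c, \emph{Stationary sets, trees and
continuums}, Publ. Inst. Math. (Beograd) 29(43) (1981), 249--262.

\end{thebibliography}

\end{document}
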